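# Ultraviolet infrared mixing on Moyal space at one loop, and its absence for the averaged Hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Hamiltonian framework on Moyal space, ultraviolet and infrared divergences are shown to mix already at one loop and at generic momenta. For $\varphi^4$-theory in four dimensions, no local counterterms give a finite S-matrix, whichever of the ultraviolet and adiabatic limits is taken first. For $\varphi^n$-theory in $d$ dimensions, local renormalization fails at second order if $(n-2)(d-2)\ge2$, and is not needed otherwise. If the noncommutativity is averaged at each vertex, four-dimensional $\varphi^4$-theory is ultraviolet finite to all orders and the mixing disappears.

---

Noncommuting spacetime coordinates were introduced in [1] to express a gravitational limit on the localization of events. The same work proposed a Hamiltonian perturbation theory, which remains unitary when time does not commute with space [2,3]. Euclidean theories on Moyal space mix ultraviolet and infrared divergences [4]. Low-order calculations by Fischer and Putz [5] suggested that the Hamiltonian theory does not.

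Bahns [6] then found a mixing in certain Hamiltonian graphs of fourth order. It is located on a hyperplane of external momenta and is detected by wavefront sets and scaling degrees, after the twistings have been simplified by momentum conservation. That paper does not decide whether the divergence survives in the sum of all graphs. It expects, but does not prove, that local renormalization is impossible, and it finds no divergence for $\varphi^3$ in four dimensions. Zahn [7] found a mixing in the inequivalent Yang–Feldman formalism.

A further question raised in [6] is whether the averaged Hamiltonian of [1] mixes as well. For its quartic version, ultraviolet finiteness was argued in [8] from superficial power counting and a conjecture on where the twisting becomes trivial. The averaged kernel has also been studied in [9]. The known finiteness theorems with a weak adiabatic limit [10,11,12] concern more strongly damped interactions.

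We prove that local renormalization fails at fixed noncommutativity, and that the averaged theory is finite. All graphs of a given order are included, and no twisting is simplified. The mechanism differs from that of [6]: one third of the one-loop divergence is present only when energy is exactly conserved. Two earlier observations come close to it. The first-order tadpole in [5] has unequal divergent weights in its energy-conserving and nonconserving parts. Zahn [13] noted, in the Yang–Feldman setting, that an infrared cutoff can regularize planar graphs, which then diverge in the adiabatic limit.

Sections 1 and 2 contain the setup and two estimates. Section 3 establishes the mixing for $\varphi^4$-theory, and section 4 treats all powers and dimensions. Section 5, on the averaged Hamiltonian, can be read directly after section 2. The graph rules are in the appendix.

## 1 Setup

Let $\varphi(x)=\int\hat\varphi(q)e^{-iqx}$ be the free real scalar field of mass $m>0$ in $d=s+1$ dimensions. The integral runs over both sheets of the mass shell, $q=(\pm\omega(\mathbf q),\mathbf q)$ with $\omega(\mathbf q)=\sqrt{\mathbf q^2+m^2}$. Positive energy means incoming. For the noncommutativity matrix $\theta$ we write

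$$k\wedge k'=\tfrac12k\theta k'=\tfrac12\big(k_0\,\mathbf e\cdot\mathbf k'-k_0'\,\mathbf e\cdot\mathbf k+\mathbf k\cdot\theta_s\mathbf k'\big).$$

We assume only that $\mathbf e\neq0$, which is automatic if $\theta$ has full rank. The interaction is Wick ordered, as in [1]:

$$H_I(t)=\frac{\lambda}{n!}\int g(t,\mathbf x):\!\varphi^{\star n}\!:(t,\mathbf x)\,d\mathbf x,\qquad n\ge3 .$$

Its vertex factor is

$$K(k_1,\dots,k_n)=\frac1{n!}\sum_\pi\exp\Big(-i\sum_{i<j}k_{\pi(i)}\wedge k_{\pi(j)}\Big).\tag{1}$$

This function is real, symmetric, even and bounded by 1. We call an ordering $\pi$ of the legs a *word*.

Each internal line carries an ultraviolet cutoff $\chi(|\mathbf p|/\Lambda)$. Here $\chi$ is smooth, nonincreasing, compactly supported on $[0,\infty)$ and equal to 1 near 0. Vacuum graphs are divided out. The sum of the connected graphs with $N$ external legs is denoted by $S_N(q_1,\dots,q_N)$, and its coefficient of $\lambda^r$ by $S_N^{(r)}$.

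**Notation.** We put $Q=\sum q_i$ and $\tilde g(Q)=\int g(x)e^{-iQx}dx$. If $g$ depends on time only, then $\tilde g(Q)=(2\pi)^s\delta(\mathbf Q)\hat g(Q_0)$. For a set $I$ of legs, $q|_I$ is the list of their momenta and $q_I$ is their sum.

A *local counterterm* of order $r\ge2$ is $\lambda^rg^r$ times a combination of finitely many Wick monomials in $\varphi$ and its derivatives. The monomials may be built with pointwise or Moyal products, and their coefficients are arbitrary functions of $\Lambda$. Such a term adds $-i\lambda^r\,\widetilde{g^r}(Q)\,W_\Lambda(q)$ to $S_N$.

We use only that **$W_\Lambda$ lies in a fixed finite-dimensional space of entire functions of the $d$-momenta $q_i$**. This will be combined with an elementary fact:

**(F)** A finite-dimensional space of functions, or of linear functionals, is closed under pointwise limits.

## 2 Some estimates

Put $\ell_\Lambda(x)=\log\max\{1,\min\{\Lambda,1/|x|\}\}$, allowing $\Lambda=\infty$. For fixed $r_0\geq 1$, let

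$$Y_\Lambda(A,B)=\int_{r_0}^\infty\chi(r/\Lambda)^2\,e^{i(Ar^2+Br)}\,\frac{dr}r .$$

**Lemma 2.1.** *Uniformly in $\Lambda\ge1$ and $B$, we have $|Y_\Lambda(A,B)|\le C|A|^{-1/2}$ and $Y_\Lambda(0,B)=\ell_\Lambda(B)+O(1)$. As $\Lambda\to\infty$, $Y_\Lambda(A,B)$ converges if $(A,B)\ne0$, and $Y_\Lambda(0,0)-\log\Lambda$ converges.*

*Proof.* The exponential has a primitive bounded by $C|A|^{-1/2}$ (a Fresnel integral), or by $1/|B|$ if $A=0$. Integrate by parts against the monotone function $\chi(r/\Lambda)^2/r$. This gives the first bound and the convergence for $(A,B)\neq0$. For the second bound, do this only on $r>1/|B|$, and use $e^{iBr}=1+O(|B|r)$ below that point. The last claim follows by rescaling $r$. ∎

Next we adapt multiscale power counting [14] to time-ordered graphs. Let $g$ depend on time only, and fix a connected time-ordered graph with external legs and $L$ internal lines. Let $D_v$ be the total energy of the internal lines crossing the cut just after the vertex $v$. By the appendix, the graph is dominated by a multiple of

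$$\mathcal I=\int\prod_\ell\frac1{\omega_\ell}\prod_{v\text{ not last}}\frac1{D_v}\prod_v|K_v|,\tag{2}$$

where the integral runs over the spatial loop momenta.

Choose $R\ge\max(1,m)$ larger than $\sum|\mathbf q_i|$. The *scale* $j_\ell$ of a line is the least integer $j\ge0$ with $|\mathbf p_\ell|\le2^jR$. A *cell* is the set of configurations with prescribed scales, and $j_*$ is its largest scale. There are at most $(j_*+1)^L$ cells for each $j_*$.

For a given cell, let $\mathcal A_t$ be the set of momentum-conserving configurations with $|\mathbf p_\ell|\le t\,2^{j_\ell}R$ for all $\ell$. Let $\mathcal G_j$ be the set of connected components of the graph formed by the lines with $j_\ell\ge j$.

**Lemma 2.2.** *The supremum of $\prod\omega_\ell^{-1}\prod D_v^{-1}$ over a cell, multiplied by $\operatorname{vol}\mathcal A_3$, is at most*

$$C\prod_{j=1}^{j_*}\prod_{G\in\mathcal G_j}2^{\delta(G)},\qquad\delta(G)=(d-2)L_G-d(V_G-1),$$

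*where $G$ has $L_G$ lines and $V_G$ vertices.*

*Proof.* We collect powers of 2 scale by scale. Since $\omega_\ell\ge c\,2^{j_\ell}$, the lines give $2^{-L_G}$ for each $G$. The cut after any vertex of $G$ other than its last is crossed by a line of $G$, so the denominators give $2^{-(V_G-1)}$.

Build a spanning tree by admitting lines in order of decreasing scale. It restricts to a spanning tree of every $G$. With the remaining lines as loop variables, the volume gives $2^{s(L_G-V_G+1)}$. The three exponents add up to $\delta(G)$. ∎

## 3 A mixing on the energy shell

In this section $d=n=4$, and $b=1/(384\pi^2)$.

### 3.1 The fish graph

Let $I=\{i,j\}$ run through the six pairs of external legs, with complement $J=\{k,l\}$. Put $c_I=\cos(q_i\wedge q_j)\cos(q_k\wedge q_l)$. Grouping the words in (1) by their first two letters gives

$$6K(q)=\sum_Ic_I\cos(q_I\wedge q_J).\tag{3}$$

We take $I$ to be the pair at the earlier vertex. Fourier transforming the time ordering, the rules give, before counterterms,

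$$S_4^{(2)}=\frac i2\sum_I\int\frac{d^4P}{(2\pi)^4}\,\tilde g(q_I-P)\,\tilde g(q_J+P)\,F_I(q;P),\tag{4}$$

$$F_I(q;P)=\int\frac{d\mathbf p\;\chi(|\mathbf p_1|/\Lambda)\chi(|\mathbf p_2|/\Lambda)}{(2\pi)^3\,4\omega_1\omega_2}\;\frac{K(q|_I,-p_1,-p_2)\,K(q|_J,p_1,p_2)}{\omega_1+\omega_2-P_0-i0}.$$

Here $\mathbf p_{1,2}=\frac12\mathbf P\pm\mathbf p$ and $p_i=(\omega_i,\mathbf p_i)$. Without Wick ordering, the only further graphs would be corrections to the external legs.

Call $q$ *generic* if $\mathbf e\cdot\sum a_i\mathbf q_i\ne0$ for every nonconstant $a\in\{-1,0,1\}^4$. This excludes hyperplanes of the kind that carry the singularities of [6].

Almost every point of the energy shell $Q=0$ for $2\to2$ scattering is generic. Indeed, above threshold the shell is a connected analytic manifold. It contains a generic point, obtained by taking $\mathbf q_1,\mathbf q_2,\mathbf q_3$ linearly independent and rotating.

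Define the linear map $\mathbf y(Q)$ by $\mathbf y(Q)\cdot\boldsymbol\nu=Q_0\,\mathbf e\cdot\boldsymbol\nu+\mathbf Q\cdot\theta_s\boldsymbol\nu$ for all $\boldsymbol\nu$, and write $\operatorname{sinc}u=\sin u/u$.

**Proposition 3.1.** *For $q$ in a compact set of generic configurations and bounded $P$, uniformly in large $\Lambda$,*

$$F_I=\frac{b\,c_I}3\Big[2\cos\big(Q\wedge(0,\mathbf P)\big)\,\ell_\Lambda(\mathbf e\cdot\mathbf Q)+\operatorname{sinc}\big(\tfrac12|\mathbf P|\,\mathbf e\cdot\mathbf Q\big)\,\ell_\Lambda(|\mathbf y(Q)|)\Big]+O(1).\tag{5}$$

*The remainder converges as $\Lambda\to\infty$.*

*Proof.* Split off smoothly a bounded region of $\mathbf p$, outside which the denominator does not vanish. Its contribution does not depend on $\Lambda$ and has the form

$$i\int_0^\infty dt\,e^{iP_0t}\int h(\mathbf p)\,e^{-it(\omega_1+\omega_2)}d\mathbf p,\qquad h\in C_c^\infty .$$

The function $\omega_1+\omega_2$ is even and has positive definite Hessian. By stationary phase the inner integral is $O((1+t)^{-3/2})$, so this contribution is uniformly bounded.

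Outside, write $\mathbf p=r\boldsymbol\nu$ with $|\boldsymbol\nu|=1$, and let $d\boldsymbol\nu$ be the normalized measure on the sphere. Up to an error $O(r^{-2})\,dr\,d\boldsymbol\nu$, the measure, cutoffs and denominator equal

$$\frac1{16\pi^2}\,\chi(r/\Lambda)^2\,\frac{dr}r\,d\boldsymbol\nu .$$

The product $KK$ is an average of $24^2$ exponentials. Each phase has the form $Ar^2+Br+B_0+O(1/r)$, with coefficients depending on $\boldsymbol\nu$. The $O(1/r)$ term again gives an integrable error. So Lemma 2.1 applies for each $\boldsymbol\nu$, and there are three cases.

*The loop lines have the same order in both words.* The phase then contains $\pm2\,p_1\wedge p_2$, so $|A|=2|\mathbf e\cdot\boldsymbol\nu|$. Since $|\mathbf e\cdot\boldsymbol\nu|^{-1/2}$ is integrable, these terms are bounded and converge.

In the other two cases $p_1\wedge p_2$ cancels. By the symmetry $\mathbf p\to-\mathbf p$ we may assume, at the price of a factor 2, that the orders are $(-p_2,-p_1)$ and $(p_1,p_2)$. Assign a number $a_i$ to each external leg:

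- $a_i=0$ if it stands between the two loop lines;
- $a_i=1$ if it lies in $J$ and stands to their left, or lies in $I$ and stands to their right;
- $a_i=-1$ otherwise.

Put $\Pi=p_1+p_2$ and $\Delta=p_1-p_2$, so that

$$\Pi=(2r+O(1/r),\,\mathbf P),\qquad\Delta=(\boldsymbol\nu\cdot\mathbf P+O(1/r),\,2r\boldsymbol\nu).$$

The exponential is $e^{-i\Phi}$ with

$$\Phi=\Big(\sum_ia_iq_i\Big)\wedge\Pi-\Big(\sum_{a_i=0}q_i\Big)\wedge\Delta\pm q_i\wedge q_j\pm q_k\wedge q_l .$$

*The sequence $a$ is not constant.* Then $A=0$ and $B=\mathbf e\cdot\sum a_i\mathbf q_i+\boldsymbol\nu\cdot\mathbf u$ for some bounded vector $\mathbf u$. The first summand is bounded away from 0. Since $\boldsymbol\nu\cdot\mathbf u$ is uniformly distributed on $[-|\mathbf u|,|\mathbf u|]$, the integral $\int\ell_\infty(B)\,d\boldsymbol\nu$ is uniformly bounded. These terms are again bounded and converge.

*The sequence $a$ is constant.* For each of the three values, the four choices of signs in $\Phi$ sum to $4c_I$. The contribution to $KK$ is therefore

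$$\frac{c_I}{72}\Big[2\cos(Q\wedge\Pi)+e^{iQ\wedge\Delta}\Big].\tag{6}$$

Up to $O(1/r)$, the phases are

$$Q\wedge\Pi=-r\,\mathbf e\cdot\mathbf Q+Q\wedge(0,\mathbf P),\qquad Q\wedge\Delta=r\,\mathbf y(Q)\cdot\boldsymbol\nu-\tfrac12(\boldsymbol\nu\cdot\mathbf P)(\mathbf e\cdot\mathbf Q).$$

For $\mathbf y\ne0$, the difference $|\ell_\Lambda(\mathbf y\cdot\boldsymbol\nu)-\ell_\Lambda(|\mathbf y|)|$ is at most $\log(|\mathbf y|/|\mathbf y\cdot\boldsymbol\nu|)$, which is integrable. Lemma 2.1 and dominated convergence now give the claim, since $b/3=1/(72\cdot16\pi^2)$. ∎

The first case did not use genericity. It shows that the four-dimensional fish integral with quadratic phase, treated formally in [6], converges.

Now suppose that spatial momentum is conserved, so $\mathbf Q=0$ and $\mathbf P=\mathbf q_I$. Then $Q\wedge(0,\mathbf P)=q_J\wedge q_I$. By (3) and (5), for arbitrary bounded energies $P_0$,

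$$\frac12\sum_IF_I=2bK\log\Lambda+\frac b6\Big(\sum_Ic_I\Big)\,\ell_\Lambda(|\mathbf e|Q_0)+O(1).\tag{7}$$

For $Q_0=0$ we have $\sum c_I=6K$. Hence

$$\frac12\sum_IF_I=O(1)+K\log\Lambda\cdot\begin{cases}3b,&Q_0=0,\\2b,&Q_0\ne0.\end{cases}\tag{8}$$

The last term of (6) is responsible for the difference. It cuts the loop off at $r\sim1/(|\mathbf e||Q_0|)$, so ultraviolet momenta are tied to long times. If $Q=0$ is imposed inside the twistings, this term looks like an ordinary local divergence.

### 3.2 The ultraviolet limit first

We consider two families of switching functions, both with $g$ real and $g(0)=1$:

- **(a)** $g_T(x)=g(x/T)$, where $\tilde g\in C_c^\infty(\mathbb R^4)$;
- **(b)** $g_T(x)=g(x_0/T)$, where $\hat g\in C_c^\infty(\mathbb R)$.

Let $f$ be smooth with compact support in the generic $2\to2$ configurations. Put $\langle K,f\rangle=(2\pi)^4\int\delta(Q)Kf$, so that the first-order term tends to $-i\lambda\langle K,f\rangle$ as $T\to\infty$. This number is nonzero for suitable $f$, because $K$ is close to 1 at small spatial momenta.

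**Theorem 3.2.** *The limit of $S_4^{(2)}(f)$ as $\Lambda\to\infty$ exists without counterterm in case (a), and with $W_\Lambda=2bK\log\Lambda$ in case (b). For every local counterterm for which this limit exists for all $f$ and $T\geq 1$,*

$$\lim_{\Lambda\to\infty}S_4^{(2)}(f)=i\beta b\,\langle K,f\rangle\log T+O(1)\qquad(T\to\infty),$$

*where $\beta=3$ in case (a) and $\beta=1$ in case (b). Hence the adiabatic limit does not exist.*

*Proof.* The map $q\mapsto Q$ is a submersion unless all velocities $\mathbf q_i/q_{i,0}$ coincide. That would force $q_1=\pm q_2$, which genericity excludes. With $\kappa=q_I-P$ and $\kappa'=q_J+P$, formula (4) becomes

$$S_4^{(2)}(f)=\frac i2\sum_I\int\frac{d\kappa\,d\kappa'}{(2\pi)^4}\,\tilde g_T(\kappa)\,\tilde g_T(\kappa')\int dq\;\delta(Q-\kappa-\kappa')\,f(q)\,F_I(q;q_I-\kappa).$$

In case (a), the functions $\ell_\infty(\mathbf e\cdot\mathbf Q)$ and $\ell_\infty(|\mathbf y(Q)|)$ are locally integrable in $Q$. So Proposition 3.1 and dominated convergence give the limit $\Lambda\to\infty$.

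In case (b), the first term of (7) is independent of $P_0$. It contributes $2ib\,\widetilde{g_T^2}(Q)K\log\Lambda$, which the stated counterterm cancels. The rest converges in the same way as before.

Now rescale $\kappa$ and $\kappa'$ by $1/T$. For the surviving logarithms use $|\ell_\infty(x/T)-\log T|\le|\log|x||$, whose right side is locally integrable. Their coefficients, integrated over $q$, are smooth in $\kappa,\kappa'$. They therefore differ by $O(1/T)$ from their values at $\kappa=\kappa'=0$. Since $\int\tilde g_T=(2\pi)^4$, formulas (3), (5) and (7) give the stated asymptotics.

Any other admissible counterterm differs from the stated one by terms whose contributions converge for all $f$ and $T$. By (F), their limit is $-i\int\widetilde{g_T^2}(Q)Wf$ for a single entire function $W$. This is bounded as $T\to\infty$. ∎

### 3.3 The adiabatic limit first

One might instead put $g=1$ at finite $\Lambda$ and subtract $3bK\log\Lambda$. This makes $2\to2$ scattering finite. But a fish graph inside a larger graph does not conserve energy, and there (8) requires $2b$.

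Write $S_N=-i(2\pi)^4\delta(Q)\mathcal M_N$. The one-loop terms for four and six legs are $\mathcal M_4^{(2)}$ and $\mathcal M_6^{(3)}$. The corresponding counterterms are $\lambda^2W_\Lambda$ with four legs and $\lambda^3W'_\Lambda$ with six legs.

Only the dependence on $\Lambda$ matters, so we subtract the values at a fixed large cutoff. This removes the threshold singularities, which come from bounded loop momenta.

**Theorem 3.3.** *There are no local $W_\Lambda$, $W'_\Lambda$ for which the $2\to2$ amplitude $\mathcal M_4^{(2)}$ and the $3\to3$ amplitude $\mathcal M_6^{(3)}$ both stay bounded as $\Lambda\to\infty$ at almost every point of their energy shells.*

*Proof.* By (8), at generic points,

$$\mathcal M_4^{(2)}=W_\Lambda-3bK\log\Lambda+O(1).\tag{9}$$

For six legs, let $I$ run through the twenty triples of legs, with complement $J$. Put $k_I=(\omega(\mathbf q_I),\mathbf q_I)$ and $d_I=\omega(\mathbf q_I)-q_{I,0}$. Replacing one vertex of the tree graphs by a kernel $X$ gives

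$$\mathcal T[X]=-\sum_I\frac{X(q|_I,-k_I)\,K(q|_J,k_I)+K(q|_I,-k_I)\,X(q|_J,k_I)}{2\omega(\mathbf q_I)\,d_I}.$$

*A point with a single pole.* Let $(\alpha_1,\alpha_2,\alpha_3)=(45^\circ,165^\circ,285^\circ)$. Take incoming particles with momenta $\varepsilon\boldsymbol\nu_k$ and outgoing particles with momenta $\varepsilon\boldsymbol\nu'_k$, where

$$\boldsymbol\nu_k=(\cos\alpha_k,\sin\alpha_k,0),\qquad\boldsymbol\nu_k'=(-\cos\alpha_k,0,\sin\alpha_k).$$

Both triples sum to zero, so $Q=0$.

Here $d_I$ can vanish only if $I$ consists of two incoming legs and one outgoing leg. If the missing incoming leg is $k$ and the outgoing leg is $l$, the condition is $|\boldsymbol\nu_k+\boldsymbol\nu'_l|=1$, that is, $\cos\alpha_k\cos\alpha_l=\frac12$. This holds only for $k=l=1$.

So exactly one denominator $d_{I_0}$ vanishes. The configurations $(q|_{I_0},-k_{I_0})$ and $(q|_{J_0},k_{I_0})$ lie on the $2\to2$ shell above threshold. For small $\varepsilon$, $K$ is nonzero at both.

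The six velocities are distinct. Near this point, the momenta of any three legs can therefore be varied freely along the shell, the other three compensating. Hence at almost every nearby point all $d_I$ are nonzero and all four-leg configurations occurring in $\mathcal T$ are generic.

*The six-leg amplitude at such points.* A connected graph with three vertices and six legs is either a triangle or a fish joined to the third vertex by one line.

For a triangle, both denominators grow with the loop momentum, and the integral converges absolutely at infinity. The same holds for a fish if the third vertex lies in time between the two fish vertices.

In the remaining orderings, one denominator is some $d_I$, and the loop is one of the integrals of Proposition 3.1. Its four legs conserve spatial momentum, but their total energy is $\pm d_I\ne0$. So (8) gives

$$\mathcal M_6^{(3)}=\mathcal T\big[W_\Lambda-2bK\log\Lambda\big]+W'_\Lambda+O(1).\tag{10}$$

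*The contradiction.* Suppose (9) and (10) are bounded almost everywhere. Divide by $\log\Lambda$ and apply (F) to the pair. This gives entire functions $X,X'$ such that, almost everywhere,

$$X=3bK\ \text{ on the }2\to2\text{ shell},\qquad\mathcal T[X-2bK]+X'=0\ \text{ near our point}.$$

By continuity, the first identity holds at both four-leg configurations belonging to $I_0$. Multiply the second identity by $d_{I_0}$ and approach the point. We obtain

$$2b\,K(q|_{I_0},-k_{I_0})\,K(q|_{J_0},k_{I_0})=0,$$

which is false. ∎

## 4 Other interactions and dimensions

In general the obstruction can be read off from the self-energy. Let $d\geq2$, and let $\rho=(n-2)(d-2)-2$ be the degree of divergence of the second-order self-energy in ordinary field theory.

**Theorem 4.1.** *Let $g=g(x_0)$ be real, nonzero, smooth and compactly supported.*

1. *If $\rho\ge0$, no local counterterm makes $S_2^{(2)}$ converge as a distribution when $\Lambda\to\infty$.*
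2. *If $\rho<0$, every connected graph with external legs converges absolutely.*

The first case includes every $n\ge3$ in every dimension $d\ge4$, in particular $\varphi^3$ in four dimensions.

*Proof.* For the second statement, either $d=2$ or $n=d=3$. If $d=2$, then $\delta(G)=-2(V_G-1)$. If $n=d=3$, then $2L_G\le3V_G-1$ gives $\delta(G)\le(5-3V_G)/2$. In both cases $\delta(G)<0$, since $V_G\ge2$. So the bounds of Lemma 2.2 are summable over the cells.

Now let $\rho\ge0$, so that $s\ge2$, and put $l=n-1$. The legs $q,q'$ satisfy $\mathbf q'=-\mathbf q$, and we may assume $\mathbf e\cdot\mathbf q\ne0$. Apart from $\delta(\mathbf Q)$ and a constant, $S_2^{(2)}$ is the symmetrization in $q,q'$ of

$$\int\prod_{i=1}^l\frac{\chi(|\mathbf p_i|/\Lambda)\,d\mathbf p_i}{2\omega_i}\;\delta\Big(\sum\mathbf p_i-\mathbf q\Big)\,K(q,-p)\,K(q',p)\,\Big[\frac{\widehat{g^2}(Q_0)}{iE}+O(E^{-2})\Big],\tag{11}$$

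where $E=\sum\omega_i$. Let $Z_\Lambda=\Lambda^\rho$ if $\rho>0$, and $Z_\Lambda=\log\Lambda$ if $\rho=0$. We claim that (11), divided by $Z_\Lambda$, converges as a distribution to a nonzero constant times $\widehat{g^2}(Q_0)\,w(q,q')$, where

$$w=n\ \text{ if }q_0'=-q_0,\qquad w=2\cos(q\wedge q')\ \text{ if }q_0'=q_0 .\tag{12}$$

*Reduction to radial integrals.* Write $\mathbf p_i=\mathbf q/l+r\mathbf x_i$, with $\mathbf x$ on the unit sphere of the space $\sum\mathbf x_i=0$. For $r\ge1$ the integrand is bounded by $Cr^{\rho-1}/\prod|\mathbf x_i|$, locally uniformly in $\mathbf q$, and it is supported in $r\le C\Lambda$.

At any point of the sphere at most $l-2$ of the $\mathbf x_i$ vanish, and these can be used as independent coordinates. So $1/\prod|\mathbf x_i|$ is integrable, and we may take the limit for each $\mathbf x$ with all $\mathbf x_i\ne0$.

Each pair of words has a phase $A(\mathbf x)r^2+B(\mathbf x)r+B_0(\mathbf x)+O(1/r)$. If $(A,B)\ne0$, integration by parts as in Lemma 2.1 shows that the radial integral is $o(Z_\Lambda)$.

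The functions $A$ and $B$ extend homogeneously to the set where $\sum\mathbf x_i=0$ and all $\mathbf x_i\neq0$. This set is connected, and they are analytic on it. So only pairs with $A\equiv B\equiv0$ survive.

*The surviving pairs.* Since $K$ is real and even, the phases can be written as

$$\sum_{i<j}\alpha_{ij}\,p_i\wedge p_j+\sum_i(\sigma_iq+\sigma_i'q')\wedge p_i .$$

Here $\alpha$ is antisymmetric, and it vanishes exactly when the two words order the internal lines in the same way. The sign $\sigma_i$ is $+1$ if the external leg precedes line $i$ in the first word, and $-1$ otherwise. The signs $\sigma_i'$ refer to the second word.

The part of $A$ that is odd in $\mathbf x$ is $\frac12\sum_i|\mathbf x_i|\,h_i(\mathbf x)$, where $h_i=\sum_j\alpha_{ij}\,\mathbf e\cdot\mathbf x_j$. Suppose it vanishes identically.

- If $l=2$, it equals $-\alpha_{12}|\mathbf x_1|\,\mathbf e\cdot\mathbf x_1$, so $\alpha=0$.
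- If $l\ge3$, then $|\mathbf x_i|h_i$ is analytic near a point where only $\mathbf x_i$ vanishes. Restricting to lines through that point gives $h_i\equiv0$. So $\alpha_{ij}$ is independent of $j$, and it is zero because $\alpha_{ii}=0$.

Now let $\alpha=0$. The even part of $B$ is $-\frac12(\mathbf e\cdot\mathbf q)\sum(\sigma_i-\sigma_i')|\mathbf x_i|$. The internal orders agree, so the nonzero differences $\sigma_i-\sigma_i'$ all have the same sign. Thus $B\equiv0$ forces the two words to coincide.

The phase is then exactly $\frac12Q_0\,\mathbf e\cdot\sum\sigma_i\mathbf p_i$. If $Q_0=0$, it vanishes for all $n\cdot l!$ words. If $Q_0\ne0$, then $B\equiv0$ only when all $\sigma_i$ are equal. This leaves $2\cdot l!$ words, with phases $\pm q\wedge q'$. The radial integral without a phase is asymptotic to a positive multiple of $Z_\Lambda$, and (12) follows.

*The function $w$ is not local.* Suppose a local counterterm makes $S_2^{(2)}$ converge. Divide by $Z_\Lambda$ and use (F). The function $\widehat{g^2}$ is entire and is positive at 0. It follows that $w$ is the restriction of an entire function $W$.

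Thus, for a unit vector $\mathbf v$, real $t$ and $\omega=\sqrt{t^2+m^2}$,

$$W\big((\omega,t\mathbf v),(-\omega,-t\mathbf v)\big)=n,\qquad W\big((\omega,t\mathbf v),(\omega,-t\mathbf v)\big)=2\cos(\omega t\,\mathbf e\cdot\mathbf v).$$

Both identities extend to the connected complex curve $\omega^2=t^2+m^2$. At $\omega=0$, $t=im$ their left sides agree. This gives $n=2$, a contradiction. ∎

## 5 The averaged Hamiltonian

Let $d=n=4$ again. The averaged Hamiltonian of [1,8] is obtained by averaging (1) over all $\theta$ with $|\mathbf e|=1$ and $\mathbf k\cdot\theta_s\mathbf k'=\pm\mathbf e\cdot(\mathbf k\times\mathbf k')$. The resulting vertex factor $\bar K$ is the mean of $\operatorname{sinc}|\boldsymbol\gamma|$ over the 48 vectors

$$\boldsymbol\gamma=\tfrac12\sum_{i<j}[k_{\pi(i)},k_{\pi(j)}]_\pm,\qquad[k,k']_\pm=k_0\mathbf k'-k_0'\mathbf k\pm\mathbf k\times\mathbf k' .$$

**Theorem 5.1.** *For every connected time-ordered graph with external legs, the integral (2) with $\bar K$ in place of $K$ is finite. The region where some line has $|\mathbf p_\ell|\ge\Lambda$ contributes $O(\Lambda^{-\epsilon})$ for every $\epsilon<1/(2L)$, locally uniformly in the external momenta. Consequently:*

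1. *For every Schwartz function $g(x_0)$, each $S_N^{(r)}$ converges as $\Lambda\to\infty$, without counterterms, to $\delta(\mathbf Q)$ times a continuous function.*
2. *For $g=1$, the loop integral of each graph, with denominators $D_v-z_v$ and $z_v\in\mathbb C\setminus[m,\infty)$, converges. It is holomorphic in the $z_v$ and continuous at all external momenta.*

The second statement excludes the mixing. Both the singularity in $Q_0$ in (7) and those found in [6] come from the twistings, and are present for all values of the energies in the denominators.

The vectors $\boldsymbol\gamma$ can vanish at arbitrarily large momenta, so the decay used in [8] does not hold pointwise. We replace it by an estimate in the mean. The idea of gaining from the smallness of such degenerate sets is familiar from Fermi surface problems [15].

**Lemma 5.2.** *Let $k_1,\dots,k_4$ be on shell, with any fixed signs of the energies and $\sum\mathbf k_i=0$. Shift three of the spatial momenta by $\mathbf z_1$, $\mathbf z_2$ and $-\mathbf z_1-\mathbf z_2$. The mean of $\bar K^2$ over $|\mathbf z_1|,|\mathbf z_2|\le M$ is at most $CM^{-3}$, with a universal constant $C$.*

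*Proof.* Since $\operatorname{sinc}^2u\le|u|^{-3/2}$, it suffices to bound the mean of $|\boldsymbol\gamma|^{-3/2}$ for one word and one sign. Reversing the word changes only the sign of $\boldsymbol\gamma$. So we may assume that its first two letters, say $k_1$ and $k_2$, are among those shifted.

Take $\mathbf k_1$ and $\mathbf P=\mathbf k_1+\mathbf k_2$ as variables. The Jacobian is 1, and each variable stays in some ball of radius $2M$. Fix $\mathbf P\ne0$, which fixes $k_3$ and $k_4$. With $E=k_{1,0}+k_{2,0}$,

$$2\boldsymbol\gamma=\big(k_{1,0}\mathbf P-E\,\mathbf k_1\pm\mathbf k_1\times\mathbf P\big)+[k_1+k_2,k_3+k_4]_\pm+[k_3,k_4]_\pm .$$

The middle bracket is parallel to $\mathbf P$, and the last one is constant.

Fix also the component of $\mathbf k_1$ along $\mathbf P$, and regard its transverse component as $w\in\mathbb C$. The transverse part of $2\boldsymbol\gamma$ is $u(w)-c$, where $c$ is constant and

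$$u(w)=(-E\pm i|\mathbf P|)\,w .$$

Here $E$ depends only on $|w|$, and $|w||E|$ is nondecreasing in $|w|$. This is clear if the two energies have the same sign. Otherwise $|E|=|\omega_1^2-\omega_2^2|/(\omega_1+\omega_2)$, where the numerator is independent of $w$ and $|w|/(\omega_1+\omega_2)$ is increasing.

So $u$ rotates and dilates each circle about 0, and it is injective. Its Jacobian is $d|u|^2/d|w|^2\ge|\mathbf P|^2$. The set $\{|u-c|\le t\}$ therefore has area at most $\pi t^2/|\mathbf P|^2$. Splitting at $t=M|\mathbf P|$, we find for any disc of radius $2M$ that

$$\int|u-c|^{-3/2}\,d^2w\le CM^{1/2}|\mathbf P|^{-3/2}.$$

The longitudinal integration gives a factor $CM$. The integral of $|\mathbf P|^{-3/2}$ over any ball of radius $2M$ is at most $CM^{3/2}$. Dividing by the volume $cM^6$ proves the claim. ∎

*Proof of Theorem 5.1.* Fix a cell, and let $\mathcal K$ be the integral of $\prod_v|\bar K_v|$ over it. We estimate $\mathcal K$ in two ways and interpolate.

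*Step 1: shifting loop momenta.* Let $G$ be a subgraph whose lines all have scale at least $j$. Let $v$ be a vertex with at least three lines in $G$, such that $G-v$ is connected.

Choose cycles in $G$ through the first and third of these lines, and through the second and third. Add $\mathbf z_1$ and $\mathbf z_2$ along them, with $|\mathbf z_i|\le2^j$. This conserves momentum, preserves the measure and maps $\mathcal A_1$ into $\mathcal A_3$. At $v$ it is the shift of Lemma 5.2. Averaging over the $\mathbf z_i$ gives

$$\int_{\mathcal A_1}\bar K_v^2\le C\,2^{-3j}\operatorname{vol}\mathcal A_3 .\tag{13}$$

For several vertex-disjoint subgraphs, the shifts in one do not affect the vertices of another. So the gains multiply.

*Step 2: self-energy insertions.* For a nonempty set $X$ of vertices, let $\partial X$ be the number of lines leaving $X$, external legs included. This number is even and positive. It satisfies

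$$\partial(X\cap X')+\partial(X\cup X')\le\partial X+\partial X' .$$

Let $U$ run through the inclusion-minimal sets with $\partial U=2$. By this inequality they are pairwise disjoint. None is a single vertex, since no line returns to its own vertex.

The two lines leaving $U$ are attached to different vertices $v_U$ and $v_U'$. Otherwise, removing their common vertex would give a smaller set with $\partial=2$. Moreover $U-v_U$ is connected: it has $\partial=4$, so if it split into two parts, each would have $\partial=2$. The same holds for $v'_U$.

Let $j_U$ be the lowest scale of a line inside $U$. Apply the Cauchy–Schwarz inequality to $\prod_U|\bar K_{v_U}|\cdot\prod_U|\bar K_{v'_U}|$, and then Step 1 to each factor. This gives

$$\mathcal K\le C\operatorname{vol}\mathcal A_3\prod_U2^{-3j_U}.\tag{14}$$

For $G\in\mathcal G_j$ we have $\delta(G)=4-(4V_G-2L_G)$. The bracket is even and is at least $\partial$ of the vertex set of $G$. So $\delta(G)\le0$ unless the bracket equals 2.

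In that case $\delta(G)=2$, the vertex set has $\partial=2$, and all lines inside it belong to $G$. It therefore contains some $U$ with $j_U\ge j$. Different components at scale $j$ contain different sets $U$. Hence

$$\prod_j\prod_{G\in\mathcal G_j}2^{\delta(G)}\le\prod_U2^{2j_U}.\tag{15}$$

*Step 3: a gain at the top scale.* We claim that

$$\mathcal K\le C\operatorname{vol}\mathcal A_3\;2^{-3j_*/(2L)} .\tag{16}$$

We may assume that $j_*$ is large. Among 0 and the $L$ scales, there are consecutive values $j_-<j_+$ with $j_+-j_-\ge j_*/L$. Let $H$ consist of the lines of scale at least $j_+$.

The graph $H$ has no bridge, because the momentum of a bridge would be a sum of external momenta and momenta of scale at most $j_-$. Choose a block $G$ of $H$ containing at most one cut vertex of $H$. Then $G-v$ is connected for each $v$, and each vertex of $G$ has at least two lines in $G$.

If some vertex has three or more lines in $G$, then (13) with $j=j_+$ and the Cauchy–Schwarz inequality give (16).

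Otherwise $G$ is a cycle. Its earliest and latest vertices are distinct, so one of them, $v$, is not a cut vertex. Exactly two lines of $H$ meet at $v$, and their energies there have the same sign.

Their spatial momenta are $\mathbf k$ and $-\mathbf k+O(\mu)$, where $\mu=2^{j_-}R$ is much smaller than $|\mathbf k|$. Their bracket is $\pm2\omega(\mathbf k)\mathbf k+O(\mu|\mathbf k|)$, and all other brackets at $v$ are $O(\mu|\mathbf k|)$. So every $|\boldsymbol\gamma|$ is at least $c|\mathbf k|^2$. Thus $|\bar K_v|\le C2^{-2j_+}$ on the cell, and (16) follows again.

*Step 4: summation.* Multiply (14) to the power $2/3$ by (16) to the power $1/3$. By (15) and Lemma 2.2, the cell contributes at most $C\,2^{-j_*/(2L)}$ to (2). Summing over the at most $(j_*+1)^L$ cells for each $j_*$ gives the convergence and the rate.

The two consequences follow from locally uniform convergence. For the first, use the bound on the time integrals in the appendix. For the second, use $|D_v-z_v|\ge cD_v$, which holds locally uniformly in $z_v\notin[m,\infty)$. ∎

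## 6 Conclusion

At fixed $\theta$ with noncommuting time, the Hamiltonian $\varphi^n$-theory either needs no renormalization or cannot be renormalized locally. For $\varphi^4$ in four dimensions, the failure is a mixing of large loop momenta with long times. It occurs at one loop, at generic external momenta, and in either order of the limits.

Averaging over $\theta$ at each vertex removes the mixing together with all ultraviolet divergences of graphs with external legs. This proves the finiteness expected in [8] and answers the question about the averaged Hamiltonian in [6].

We have not constructed the adiabatic limit of the averaged S-matrix on the mass shell, which requires a finite renormalization of the one-particle energy. Nor do our results exclude a renormalization at fixed $\theta$ by counterterms that are nonlocal in the sense of section 1.

## Appendix: Rules

These are the rules of [3,6,8] for a symmetrized, Wick ordered vertex.

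1. Order the vertices in time, $t_1<\dots<t_r$. No line starts and ends at the same vertex.
2. An internal line carries $p=(\omega(\mathbf p),\mathbf p)$ and the measure $\chi(|\mathbf p|/\Lambda)\,d\mathbf p/((2\pi)^s2\omega(\mathbf p))$. It counts as $-p$ at its earlier end and as $p$ at its later end.
3. A vertex with legs $k_1,\dots,k_n$ gives $-i\lambda K(k_1,\dots,k_n)\,g(x)\,e^{-i(\sum k_i)x}$.
4. Integrate over the ordered vertices and the lines, and divide by the symmetry factor.

If $g$ depends on time only, spatial momentum is conserved at each vertex. Let $u_v=t_{v+1}-t_v$, and let $z_v$ be the sum of the energies $q_{i,0}$ of the external legs at the vertices $1,\dots,v$. The time integral is

$$\int_{u\ge0}h(u)\,e^{-i\sum u_v(D_v-z_v)}\,du,\qquad h(u)=\int dt_r\,e^{-iQ_0t_r}\prod_vg(t_v).$$

For a connected graph, $D_v\ge m$. If $g$ is a Schwartz function, so is $h$, locally uniformly in $Q_0$. One integration by parts in each $u_v$ then bounds the time integral by $C\prod D_v^{-1}$, locally uniformly in the external momenta. This gives (2).

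For $r=2$ we have $h(0)=\widehat{g^2}(Q_0)$, and a second integration by parts gives the bracket in (11). For $g=1$ the time integral is $2\pi\delta(Q_0)\prod(-i)(D_v-z_v-i0)^{-1}$.
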